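\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Higher rank $\hat Z$ and Neumann moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Park's theorem that the $q$-series $\hat Z^G_b$ of a weakly negative definite plumbing is unchanged by Neumann moves, for every root system and every label $b$. Weak negative definiteness forces all five moves to have the same form: they delete a path of vertices of degree at most two whose linking matrix is unimodular. One integral change of basis then handles the labels, the theta function, the integrand and the prefactor together.
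\end{abstract}

\section{Introduction}

The $q$-series $\hat Z$ of Gukov, Pei, Putrov and Vafa \cite{GPPV} are expected to lead to a categorification of the Witten--Reshetikhin--Turaev invariants. For a plumbed $3$-manifold they are given by a formula in terms of a plumbing tree, so the first thing to check is that the formula survives Neumann's moves \cite{N1}. Gukov and Manolescu did this for $G={\rm SU}(2)$ and weakly negative definite trees \cite[Proposition~4.6]{GM}. Park defined $\hat Z^G$ for an arbitrary root system and extended their result, with a sketch of proof \cite[Theorem~2.3]{Park}.

Later, invariance was proved for refinements of these series by Akhmechet, Johnson and Krushkal \cite{AJK} and by Ri \cite{Ri} in rank one, and by Moore and Tarasca \cite{MT} for all root lattices. These proofs go through the moves one at a time. Each move needs its own correspondence of lattice vectors, its own identity for the inverse linking matrix and its own count of signs and powers of $q$. We show that, for Park's theorem, one computation is enough.

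\subsection*{Summary of the paper}

In Section~\ref{sec:Z} we recall the definition of $\hat Z^G$ and prove its invariance, Theorem~\ref{thm:main}. The starting point is that a $0$-framed vertex of degree two can never join two vertices of degree at least three in a weakly negative definite tree. This puts the absorption of a $0$-framed vertex on the same footing as the blow-downs. The proof uses only the Weyl denominator formula and block elimination.

Section~\ref{sec:top} is not needed for Theorem~\ref{thm:main}. There we deduce topological invariance, which takes an extra step because Neumann moves can leave the weakly negative definite class. Appendix~\ref{app} compares our argument with the earlier ones.

\subsection*{Notations and conventions}

We use the notation of \cite{Park}. The group $G$ is semisimple and simply connected, with positive roots $\Delta^+$, root lattice $Q$, weight lattice $P$, Weyl group $W$, Weyl vector $\rho$ and invariant inner product $(\cdot,\cdot)$. Note that $2\rho\in Q$. The symbols $x^\lambda$, $\lambda\in P$, are formal monomials.

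A plumbing tree $\Gamma$ has vertex set $V$ and an integer framing at each vertex. Its linking matrix $B$ has the framings on the diagonal, $1$ for each edge and $0$ elsewhere. A \emph{node} is a vertex of degree at least $3$. The tree is \emph{weakly negative definite} if $B$ is invertible and $B^{-1}$ is negative definite on the span of the basis vectors $e_t$ of the nodes $t$.

For a real symmetric matrix $N$, let $\sigma(N)$ be its signature and $\pi(N)$ its number of positive eigenvalues, and put
\[
\phi(N):=3\sigma(N)-\Tr N .
\]
Matrices indexed by vertices act on $\ell\in P^V$ through the vertex index. We write $(\ell,N\ell)=\sum_{t,t'}N_{tt'}(\ell_t,\ell_{t'})$ and $x^\ell=\prod_t x_t^{\ell_t}$.

\section{Higher rank $\hat Z$}\label{sec:Z}

\subsection{The labels and the integrand}

The set of labels of $\Gamma$ is
\[
\mathcal B^G(\Gamma):=(\delta+Q^V)/BQ^V,\qquad \delta_t=(2-\deg t)\rho .
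\]
We regard a label as a subset of $\delta+Q^V$. The Weyl group acts on labels coordinatewise.

The integrand is built from the Weyl denominator
\[
D(x)=\sum_{w\in W}(-1)^{l(w)}x^{w(\rho)}=\prod_{\alpha\in\Delta^+}\big(x^{\alpha/2}-x^{-\alpha/2}\big).
\]
A Weyl chamber decides which term of each factor dominates, and so expands every power of $D$ by geometric series. For $d\ge0$, let $F_d(x)$ be the average of the $|W|$ expansions of $D^{2-d}$. Its exponents lie in $(2-d)\rho+Q$. We have $F_2=1$, $F_1=D$, and
\begin{equation}\label{eq:F}
D(x)F_{d+1}(x)=F_d(x),\qquad F_d(x^{-1})=(-1)^{|\Delta^+|d}F_d(x).
\end{equation}
The first identity holds in each chamber. The second holds because $x\mapsto x^{-1}$ exchanges opposite chambers and multiplies $D$ by $(-1)^{|\Delta^+|}$. Set
\[
F_\Gamma:=\prod_{t\in V}F_{\deg t}(x_t)=\sum_{\ell\in\delta+Q^V}n_\Gamma(\ell)\,x^\ell .
\]

\subsection{Definition and invariance}

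The principal value integral in \cite[Definition~2.2]{Park} averages over the chambers at each vertex and takes the constant term of $F_\Gamma$ times a theta function. Written out, it is the following sum.

\begin{Definition}\label{def:Z}
For a weakly negative definite tree $\Gamma$ and $b\in\mathcal B^G(\Gamma)$,
\begin{equation}\label{eq:Z}
\hat Z^G_b(\Gamma;q):=(-1)^{|\Delta^+|\pi(B)}\,q^{\frac12\phi(B)(\rho,\rho)}\sum_{\ell\in b}n_\Gamma(\ell)\,q^{-\frac12(\ell,B^{-1}\ell)} .
\end{equation}
\end{Definition}

When $n_\Gamma(\ell)\ne0$, the coordinates of $\ell$ away from the nodes range over a finite set. For each choice of them, the exponent of $q$ is a positive definite quadratic form in the node coordinates plus an affine function. So only finitely many terms lie below any given power of $q$, and the sum can be regrouped freely.

The five \emph{Neumann moves} are the following, where $\varepsilon=\pm1$. Each may be performed in either direction.
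\begin{itemize}\itemsep=0pt
\item[(I)] Delete an $\varepsilon$-framed vertex of degree $2$, join its two neighbors, and subtract $\varepsilon$ from their framings.
\item[(II)] Delete an $\varepsilon$-framed leaf and subtract $\varepsilon$ from the framing of its neighbor.
\item[(III)] Delete a $0$-framed vertex of degree $2$ and merge its neighbors, of framings $m_1$ and $m_2$, into one vertex of framing $m_1+m_2$.
\end{itemize}

\begin{Theorem}[{\cite[Theorem~2.3]{Park}}]\label{thm:main}
Let $\Gamma$ and $\Gamma'$ be weakly negative definite trees related by a Neumann move. The move induces a $W$-equivariant bijection $p\colon\mathcal B^G(\Gamma)\to\mathcal B^G(\Gamma')$, and
\[
\hat Z^G_b(\Gamma;q)=\hat Z^G_{p(b)}(\Gamma';q)\qquad\text{for all } b\in\mathcal B^G(\Gamma).
\]
\end{Theorem}

\begin{proof}
Let $\Gamma$ be the larger tree, and write $V'$, $B'$, $\delta'$ for the data of $\Gamma'$.

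\medskip\noindent
\emph{Step 1: there is only one move.}
In (III), let $u$ be the $0$-framed vertex. Then $Be_u$ is the sum of the basis vectors of its two neighbors, and $(Be_u,B^{-1}Be_u)=B_{uu}=0$. So these neighbors are not both nodes. By symmetry, assume that the one with framing $m_2$ has degree at most $2$, and call it $u'$. In (I) and (II), let $u=u'$ be the $\varepsilon$-framed vertex.

In every case $U=\{u,u'\}$ is a path, attached at $u$ to a vertex $v\notin U$. Put $k=2-\deg u'$. Either $k=1$ and $u'$ is a leaf, or $k=0$ and the path continues from $u'$ to a second vertex $v'\notin U$. Let $M$ be the block of $B$ on $U$, and put
\[
a=(M^{-1})_{uu},\qquad a'=(M^{-1})_{u'u'},\qquad s=-(M^{-1})_{uu'} .
\]
Their values are
\[
\begin{array}{c|cc|ccc}
 & M & M^{-1} & a & a' & s\\ \hline
\text{(I), (II)} & (\varepsilon) & (\varepsilon) & \varepsilon & \varepsilon & -\varepsilon\\[2pt]
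\text{(III)} & \begin{pmatrix}0&1\\1&m_2\end{pmatrix} & \begin{pmatrix}-m_2&1\\1&0\end{pmatrix} & -m_2 & 0 & -1
\end{array}
\]
In both rows $M$ is unimodular and
\begin{equation}\label{eq:M}
(-1)^{\pi(M)}=s,\qquad \phi(M)=a+a' .
\end{equation}
The move deletes $U$ and subtracts $a$ from the framing of $v$. If $k=0$, it also subtracts $a'$ from the framing of $v'$ and joins $v$ to $v'$. From here on we do not distinguish the moves.

\medskip\noindent
\emph{Step 2: the change of basis.}
Let $T\supseteq U$ be the set of vertices of $\Gamma$ on the $u$ side of the edge $vu$. Let $J$ be the diagonal matrix on $V'=V\setminus U$ with entries $s$ on $T\cap V'$ and $1$ elsewhere. With respect to $V=U\sqcup V'$, write
\[
B=\begin{pmatrix}M&C^{\top}\\ C&A\end{pmatrix},\qquad
E:=\begin{pmatrix}I&0\\ -JCM^{-1}&J\end{pmatrix}\in{\rm GL}(\mathbb Z^V).
\]
By Step 1, the Schur complement $A-CM^{-1}C^{\top}$ equals $B'$, except that the new edge $vv'$, if there is one, carries $s$ in place of $1$. No other edge of $\Gamma'$ has exactly one end in $T$, so conjugation by $J$ corrects just this entry. Hence
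\begin{equation}\label{eq:split}
EBE^{\top}=M\oplus B' .
\end{equation}
Define $p$ by $E\ell=(\ell_U,p\ell)$, that is, $p\ell=J(\ell_{V'}-CM^{-1}\ell_U)$. Inverting \eqref{eq:split} gives
\begin{equation}\label{eq:quad}
(\ell,B^{-1}\ell)=(\ell_U,M^{-1}\ell_U)+(p\ell,B'^{-1}p\ell).
\end{equation}
By \eqref{eq:split}, $\pi$ and $\sigma$ are additive, while $\Tr B=\Tr B'+\Tr M+a+(1-k)a'$. With \eqref{eq:M} this gives
\begin{equation}\label{eq:pre}
(-1)^{\pi(B)}=s\,(-1)^{\pi(B')},\qquad \phi(B)=\phi(B')+ka' .
\end{equation}

\medskip\noindent
\emph{Step 3: the integrand and the labels.}
The vertices of $U$ contribute the factor $D(x_{u'})^k$ to $F_\Gamma$. So if $n_\Gamma(\ell)\neq0$, or if $\ell=\delta$, then $\ell_U=\lambda e_{u'}$, with $\lambda=0$ for $k=0$ and $\lambda\in W\rho$ for $k=1$. For such $\ell$,
\begin{equation}\label{eq:supp}
(\ell_U,M^{-1}\ell_U)=ka'(\rho,\rho),\qquad p\ell=J\ell_{V'}+s\lambda e_v .
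\end{equation}
Thus $x^\ell\mapsto x^{p\ell}$ acts on $F_\Gamma$ by two substitutions: first $x_t\mapsto x_t^{s}$ for all $t\in T$, and then $x_{u'}\mapsto x_v$. Exactly one edge leaves $T$, so $\sum_{t\in T}\deg t$ is odd. By \eqref{eq:F}, the first substitution therefore multiplies $F_\Gamma$ by $s^{|\Delta^+|}$, and the second produces
\[
D(x_v)^kF_{\deg v}(x_v)=F_{\deg v-k}(x_v).
\]
In $\Gamma'$ the vertex $v$ has degree $\deg v-k$, and the other degrees are unchanged. Hence
\begin{equation}\label{eq:push}
\sum_{p\ell=\ell'}n_\Gamma(\ell)=s^{|\Delta^+|}\,n_{\Gamma'}(\ell')\qquad\text{for every }\ell' .
\end{equation}

Since $s\rho\equiv\rho \bmod Q$, formula \eqref{eq:supp} also gives $p\delta\equiv\delta'\bmod Q^{V'}$. Since $E$ and $M$ are unimodular, \eqref{eq:split} gives $E(BQ^V)=Q^U\oplus B'Q^{V'}$. So $p$ induces a bijection of labels, and it commutes with $W$.

\medskip\noindent
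\emph{Step 4: conclusion.}
A vector $\ell\in\delta+Q^V$ lies in $b$ exactly when $p\ell$ lies in $p(b)$. By \eqref{eq:quad}, \eqref{eq:supp} and \eqref{eq:push},
\[
\sum_{\ell\in b}n_\Gamma(\ell)\,q^{-\frac12(\ell,B^{-1}\ell)}
=s^{|\Delta^+|}q^{-\frac12ka'(\rho,\rho)}\sum_{\ell'\in p(b)}n_{\Gamma'}(\ell')\,q^{-\frac12(\ell',B'^{-1}\ell')} .
\]
By \eqref{eq:pre}, the prefactor of $\Gamma$ in \eqref{eq:Z} is $s^{|\Delta^+|}q^{\frac12ka'(\rho,\rho)}$ times that of $\Gamma'$. The two extra factors cancel.
\end{proof}

The bijection $p$ is the usual identification of labels, used in \cite{Park} and written out in \cite{MT}, up to the choice of which side of the move is called $v$. That choice changes it at most by $b\mapsto-b$. This is harmless: the degrees in a tree have even sum, so $\hat Z^G_{-b}=\hat Z^G_b$ by \eqref{eq:F}.

\subsection{Some examples}

\begin{Example}
Let $\Gamma$ be the path with framings $(m_1,0,m_2)$, where $m_1+m_2\neq0$, and apply (III). Here $k=1$, $a'=0$ and $s=-1$. For $\ell=(\ell_1,0,\ell_2)$ we get $p\ell=\ell_1-\ell_2$, and \eqref{eq:quad} reads
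\[
(\ell,B^{-1}\ell)=\frac{(\ell_1-\ell_2,\ell_1-\ell_2)}{m_1+m_2}.
\]
The integrand $D(x_1)D(x_2)$ becomes $D(x)D(x^{-1})=(-1)^{|\Delta^+|}D(x)^2$. The sign is cancelled by the loss of one positive eigenvalue.
\end{Example}

\begin{Example}
The configuration excluded in Step 1 is a real obstacle. Take $G={\rm SU}(2)$ and $z=x^\rho$, so that $F_3=\frac12\sum_{j\text{ odd}}\operatorname{sgn}(j)z^{-j}$. Merging two trivalent vertices by (III) would call for the product $F_3(z)F_3(z^{-1})$, whose constant term $\sum_{j\text{ odd}}\frac14$ diverges. In Step 3 one of the two factors is always $1$ or $D$, so no such product occurs.
\end{Example}

\section{Topological invariance}\label{sec:top}

Let $Y(\Gamma)$ be the oriented plumbed $3$-manifold of $\Gamma$. Neumann moves preserve it. However, a sequence of moves between two weakly negative definite trees may pass through trees for which \eqref{eq:Z} is undefined; see \cite[Example~A.2]{HNS}. The remedy is the reduction of Harichurn, N\'emethi and Svoboda \cite[Appendix~A]{HNS}, also treated by Pope \cite{Pope}. We include the short argument.

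Call a tree \emph{minimal} if $B$ is negative definite and every vertex of degree at most $2$ has framing at most $-2$. We use Neumann's uniqueness theorem \cite{N1} (see also \cite[Theorem~1.2]{N2}) in the following form: \emph{a minimal tree $\Gamma$ is determined up to isomorphism by the oriented homeomorphism type of $Y(\Gamma)$, and $Y(\Gamma)$ is not $S^3$.}

\begin{Corollary}\label{cor:top}
Let $\Gamma_1$ and $\Gamma_2$ be weakly negative definite trees with $Y(\Gamma_1)\cong Y(\Gamma_2)$ as oriented manifolds. Then there is a $W$-equivariant bijection $\mathcal B^G(\Gamma_1)\to\mathcal B^G(\Gamma_2)$ under which their series $\hat Z^G_b$ agree.
\end{Corollary}

\begin{proof}
Let $\Gamma$ be weakly negative definite. By Theorem~\ref{thm:main} and Neumann's theorem, it suffices to connect $\Gamma$, through weakly negative definite trees, either to a minimal tree or to the one-vertex tree $(-1)$, which represents $S^3$.

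Taking $\ell_U=0$ in \eqref{eq:quad} shows that $JB'^{-1}J$ is the block of $B^{-1}$ on $V'$. So a move from the larger tree to the smaller one preserves weak negative definiteness. So does a blow-up, meaning the reverse of (I) or (II), provided that it creates no node. We use only such moves, and induct on the pair $(\pi(B),|V|)$ in lexicographic order.

Suppose that $\Gamma\neq(-1)$ has a vertex $y$ of degree at most $2$ and framing $m\ge-1$. If $m=-1$, blow $y$ down; this keeps $\pi$ and lowers $|V|$. If $m\geq0$, we lower $\pi$ as follows. We may assume that $\Gamma$ has an edge: otherwise $m\ge1$, and we first add a leaf by (II) with $\varepsilon=-1$, which keeps $\pi$.
\begin{itemize}\itemsep=0pt
\item If $m\ge1$, blow up edges at $y$ with $\varepsilon=-1$ until $y$ has framing $1$. Then blow $y$ down.
\item If $m=0$ and $\deg y=2$, apply (III).
\item If $m=0$ and $y$ is a leaf, its neighbor $y'$ is not a node, since $(B^{-1})_{y'y'}=B_{yy}=0$. Blowing up the edge $yy'$ with sign $\varepsilon$ and then blowing down $y$ returns the same tree with $\varepsilon$ added to the framing of $y'$, and keeps $\pi$. Repeat until $y'$ has framing $1$. Then blow $y'$ down.
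\end{itemize}
The process ends at $(-1)$, or at a tree whose vertices of degree at most $2$ all have framing at most $-2$. In the second case the block of $B$ on these vertices is negative definite. Its Schur complement is the inverse of the block of $B^{-1}$ on the nodes, so it is negative definite too. Hence the tree is minimal.
\end{proof}

The corollary provides a bijection of labels, but does not identify it with the one induced by a prescribed homeomorphism. We do not address that finer point, which is related to the classification problem mentioned in \cite[Section~1]{MT}.

\begin{Question}
Does every orientation-preserving self-homeomorphism of $Y(\Gamma)$ permute the labels in a way that preserves $\hat Z^G_b$?
\end{Question}

\appendix
\section{Comparison with earlier proofs}\label{app}

The closest arguments are those of Gukov and Manolescu \cite[Proposition~4.6]{GM} and Park \cite[Theorem~2.3]{Park}. The vector correspondences they use for the individual moves are the special cases of $p$, and their quadratic identities are the special cases of \eqref{eq:quad}. The cancellation between a reflection of one side of the tree and the sign $(-1)^{|\Delta^+|\pi}$ is also theirs. Splitting off a unimodular summand, as in \eqref{eq:split}, is classical in plumbing calculus \cite{N1,N2}.

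What we add is Step 1 and its use. Once all moves are seen as deletions of a unimodular path, they enter the proof only through the two identities \eqref{eq:M}, and nothing has to be guessed or verified move by move. The same matrix $E$ also gives the bijection of labels and the identity \eqref{eq:push} for the integrand, both of which the sketch in \cite{Park} leaves implicit.

Ri \cite{Ri} and Moore and Tarasca \cite{MT} study refined series on classes of trees in which (III) may merge two nodes. To do so they work with reduced trees and correlate the chambers at different vertices. Step 1 shows that Park's theorem needs neither device. We make no claim about those refinements.

\end{document}
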